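# Integrable structure of Ginibre ensembles on real reductive Lie algebras and a freezing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian real matrix has a random number of real eigenvalues. More generally, a Gaussian element of a real reductive Lie algebra lies in a Cartan subalgebra whose conjugacy class is random. We determine the law of this class, jointly with the real parts of all eigenvalues, for every real reductive Lie algebra and every degree of non-Hermiticity. The answer is a single rule: start a Brownian motion from the spectrum of the Hermitean ensemble, and freeze it on the walls of mutually orthogonal roots of odd multiplicity. We also obtain the joint density of all eigenvalues in every type. Applications include exact probabilities for exceptional algebras, generating functions for the symmetry classes AIII, BDI, CI, CII and DIII, and a square-root law with a central limit theorem for their purely imaginary eigenvalues.

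## 1. Introduction

### 1.1. Motivation

Edelman (1997) asked for the probability $p_{n,k}$ that a matrix from Ginibre's real ensemble (GinOE) has exactly $k$ real eigenvalues. Akemann and Kanzieper (2007) answered the question through a Pfaffian integration theorem, as part of a search for the integrable structure of GinOE. Two features of that structure look like accidents of the algebra $\mathfrak{gl}(n,\mathbb R)$. One is the complementary error function in the joint density of eigenvalues. The other is the discovery of Tribe and Zaboronski (2011) that, as $n\to\infty$, the real eigenvalues are distributed like annihilating Brownian motions.

The integer $k$ labels the conjugacy class of the Cartan subalgebra containing the matrix. Edelman's question can therefore be asked in any real reductive Lie algebra. This setting contains Ginibre's three ensembles, random Hamiltonian matrices, the random matrix model of the Wilson Dirac operator, and a non-Hermitean extension of each of the ten Altland–Zirnbauer ensembles. We answer the question in this generality, and show that both features above are instances of laws valid in every type.

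### 1.2. Main results

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real reductive Lie algebra. For matrices, $\mathfrak k$ and $\mathfrak p$ are the anti-Hermitean and Hermitean parts. The **Ginibre ensemble on $\mathfrak g$** is
$$X=\sqrt u\,Y+\sqrt v\,Z,\qquad u,v>0, \tag{1.1}$$
where $Y\in\mathfrak p$ and $Z\in\mathfrak k$ are independent standard Gaussian vectors. GinOE is the case $\mathfrak g=\mathfrak{gl}(n,\mathbb R)$, $u=v=1$. Throughout,
$$\rho=\frac{u}{u+v},\qquad \sigma^2=\rho u,\qquad s=\rho v. \tag{1.2}$$

Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace. Denote by $\Sigma\subset\mathfrak a$ the restricted roots, by $m_\alpha$ their multiplicities, and by $W$ the Weyl group. Almost surely $X$ is conjugate to $H+T$ with commuting $H\in\mathfrak a$ and $T\in\mathfrak k$. The vector $H$ is unique up to $W$, and we write $H(X)$ for a uniformly chosen point of its orbit. For matrices, $H(X)$ lists the real parts of the eigenvalues. The **type** of $X$ is the conjugacy class of its centraliser.

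#### 1.2.1. Arbitrary algebras

**(I) The Freezing Theorem.** Call $\alpha\in\Sigma$ *odd* if $\alpha/2\notin\Sigma$ and $m_\alpha+m_{2\alpha}$ is odd. Let $\xi_t$ be a Brownian motion in $\mathfrak a$ started from $\sigma H(Y)$. Whenever it hits the wall $\alpha^\perp$ of an odd root that is orthogonal to all previously frozen roots, freeze $\alpha$, so that the motion continues inside that wall. Then
$$H(X)\overset{\rm law}{=}\xi_s, \tag{1.3}$$
and the type of $X$ is read off from the set of frozen roots. This is proved in Section 5.

**(II) Joint Density of All Eigenvalues.** On each Cartan subalgebra, the eigenvalue density is the product of a Weyl denominator, a Gaussian, and an explicit integral over the cone spanned by noncompact roots. The formula is (3.4). It holds even when the anti-Hermitean part has an arbitrary invariant density.

**(III) Exact Probabilities.** If $\mathfrak g$ is split with $d$ positive roots, then $X$ is diagonalisable over $\mathbb R$ with probability $\rho^{d/2}$. For split $E_8$ and $u=v$ this is $2^{-60}$. Section 6.1 gives the complete law of the type in real rank one and for split $G_2$ (Table 1).

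**Table 1.** Law of the type for split $G_2$, with $\omega=\sqrt\rho$.

| Type | Probability | Value at $u=v$ |
|---|---|---|
| split | $\omega^6$ | $\frac18$ |
| each of the two mixed types | $\frac98\omega-\frac54\omega^3+\frac98\omega^5-\omega^6$ | $\frac{25\sqrt2}{64}-\frac18$ |
| compact | $(1-\omega)^4(1+\frac74\omega+\omega^2)$ | $\frac98-\frac{25\sqrt2}{32}$ |

#### 1.2.2. Classical algebras

Let $\mathfrak g$ be one of $\mathfrak u(p,r)$, $\mathfrak{sp}(p,r)$, $\mathfrak{so}(p,r)$ with $p\ge r$, or $\mathfrak{sp}(2r,\mathbb R)$, or $\mathfrak{so}^*(2n)$ with $r=\lfloor n/2\rfloor$. Let $N$ be the number of vanishing coordinates of $H(X)\in\mathbb R^r$. It counts the purely imaginary eigenvalues, as specified in Table 2.

**(IV) Generating Functions.** The generating function of $N$ is a determinant or a Pfaffian. For $\mathfrak{so}(p,r)$ and $\mathfrak{sp}(2r,\mathbb R)$ the same is true of the joint generating function of the numbers of real and imaginary eigenvalues. See (6.3) and (6.4).

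**(V) Square-Root Law and Central Limit Theorem.** Fix $u$, $v$, and $p-r$ (or the parity of $n$). Put
$$\mu=\Big(\frac2\pi\Big)^{3/2}\sqrt{\kappa\,r\,v/u},$$
with $\kappa=\frac14$ for $\mathfrak{sp}(p,r)$ and $\mathfrak{so}^*(2n)$, and $\kappa=\frac12$ otherwise. As $r\to\infty$,
$$\mathbb E N=\mu+O(1),\qquad \frac{N-\mu}{\sqrt{c(\sqrt2-1)\mu}}\ \Longrightarrow\ \mathsf N(0,1), \tag{1.4}$$
with $c=2$ for $\mathfrak{so}(p,r)$ and $\mathfrak{sp}(2r,\mathbb R)$, and $c=1$ otherwise. This is proved in Section 7.

### 1.3. A guide through the paper

Section 2 fixes the notation, compares the ensembles and reviews earlier work. Section 3 derives an integration formula over parabolic subalgebras and deduces (II). Section 4 treats two particular cases in which a Brownian motion becomes visible.

Section 5 is the core of the paper and proves (I). It uses Section 3.1 but not the density (II). Sections 6 and 7 contain the applications, and Section 8 lists open problems. An estimate for the Hermitean ensembles is proved in Appendix A.

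## 2. Comparative analysis of the ensembles

### 2.1. Definitions and structural facts

Let $\theta$ be the Cartan involution. Fix an invariant symmetric form $B$ that is positive definite on $\mathfrak p$ and negative definite on $\mathfrak k$, with $\mathfrak k\perp\mathfrak p$. Lengths and volumes refer to the scalar product $-B(\cdot,\theta\,\cdot)$, so that
$$B(X,X)=|X_{\mathfrak p}|^2-|X_{\mathfrak k}|^2 .$$
Let $G$ be the group of inner automorphisms of $\mathfrak g$, and $K$ the connected subgroup corresponding to $\mathfrak k$.

A **flat** $E\subset\mathfrak a$ is an intersection of root hyperplanes, $\mathfrak a$ itself included. Its *generic part* $E^\circ$ consists of the points lying in no smaller flat. The sets $E^\circ$ partition $\mathfrak a$, and their connected components are the **facets**.

To a facet $F$ spanning the flat $E$ we attach the following objects.

- The centraliser $\mathfrak l$ of $E$, with orthogonal decomposition $\mathfrak l=E\oplus\mathfrak m$.
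- The sum $\mathfrak n$ of the root spaces with $\alpha>0$ on $F$. We put $d=\dim\mathfrak n$ and $\mathfrak q_F=\mathfrak l\oplus\mathfrak n$.
- The stabilisers $K_F\subset K$ and $W_F\subset W$ of $F$, and the volume $V_F=\operatorname{vol}(K/K_F)$.
- The orthogonal projection $\operatorname{pr}_F$ onto $E$.
- The polynomial $D_F(X)=\det(\operatorname{ad}X|_{\mathfrak n})$ on $\mathfrak l$. On $\mathfrak a$ it equals $\prod_{\alpha(F)>0}\alpha^{m_\alpha}$.

We use three standard facts (Kostant 1955, Sugiura 1959, Helgason 1984, Knapp 2002).

**(S1)** Every Cartan subalgebra is conjugate to one of the form $E\oplus\mathfrak t$, where $E$ is a flat and $\mathfrak t\subset\mathfrak k$. Two such subalgebras are conjugate exactly when their flats are $W$-conjugate. Almost every $X$ is regular semisimple and conjugate to $H+T\in E\oplus\mathfrak t$ with $H\in E^\circ$. Hence $H(X)$ determines the type.

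**(S2)** The parabolic subalgebras containing a regular element of $E\oplus\mathfrak t$ are the $\mathfrak q_F$ with $F\subset E$. The conjugacy class of $\mathfrak q_F$ is $K/K_F$, and it contains $\mathfrak q_{F'}$ exactly when $F'\in WF$.

**(S3)** With $V_0=\operatorname{vol}(K/Z_K(\mathfrak a))$, the vector $\sigma H(Y)$ has density
$$\frac{V_0}{|W|}\,(2\pi\sigma^2)^{-\dim\mathfrak p/2}\,e^{-|H|^2/2\sigma^2}\prod_{\alpha>0}|\alpha(H)|^{m_\alpha}. \tag{2.1}$$

### 2.2. The ten classical families

For the classical algebras, the Hermitean parts $Y$ run through the ten ensembles of Altland and Zirnbauer (1997).

In the complex algebras and in $\mathfrak{gl}(r,\mathbb H)$ all multiplicities are even. There is a single type, and nothing freezes.

In $\mathfrak{gl}(r,\mathbb R)$ every root $e_i-e_j$ is odd. Two coordinates that meet form a pair, and a pair ignores all other coordinates. The unpaired coordinates are thus annihilating Brownian motions.

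In the five remaining families, the moduli $x_1,\dots,x_r$ of the coordinates of $H(Y)$ have density proportional to
$$\prod_{i<j}|x_i^2-x_j^2|^\beta\prod_i x_i^{\,b}\,e^{-x_i^2/2}. \tag{2.2}$$
The labels in Table 2 agree with the non-Hermitean symmetry classes of Kawabata *et al* (2019).

**Table 2.** The last column is the number of eigenvalues on the imaginary axis, zero included.

| Class | $\mathfrak g$ | $\beta$ | $b$ | Directions of odd roots | Imaginary eigenvalues |
|---|---|---|---|---|---|
| AIII | $\mathfrak u(p,r)$ | 2 | $2(p-r)+1$ | $e_i$ | $p-r+2N$ |
| CII | $\mathfrak{sp}(p,r)$ | 4 | $4(p-r)+3$ | $e_i$ | $2(p-r)+4N$ |
| DIII | $\mathfrak{so}^*(2n)$ | 4 | $4(n-2r)+1$ | $e_i$ | $2(n-2r)+4N$ |
| CI | $\mathfrak{sp}(2r,\mathbb R)$ | 1 | $1$ | $e_i\pm e_j$, $e_i$ | $2N$ |
| BDI | $\mathfrak{so}(p,r)$ | 1 | $p-r$ | $e_i\pm e_j$, and $e_i$ if $b$ is odd | $p-r+2N$ |

### 2.3. Earlier results

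**General linear algebras.** The joint densities are due to Ginibre (1965), Lehmann and Sommers (1991) and Edelman (1997). The law of the type for GinOE was found by Kanzieper and Akemann (2005) and Akemann and Kanzieper (2007). Correlation functions were obtained by Forrester and Nagao (2007, 2008) and by Borodin and Sinclair (2009).

The limiting real eigenvalue process was identified with annihilating Brownian motions by Tribe and Zaboronski (2011) in the bulk, and by Garrod *et al* (2018) at the edge. Tribe and Zaboronski (2014) analysed it through the spins $\operatorname{sgn}\det(X-x)$. Our signed counts are a Lie-theoretic version of these spins.

**Other classical algebras.** For $\mathfrak u(p,r)$, Kieburg, Verbaarschot and Zafeiropoulos (2013) studied the joint density and the mean number of modes on the distinguished axis, in the context of the Wilson Dirac operator. Xiao, Shindou and Kawabata (2024) observed numerically that eigenvalues accumulate on the axes in many symmetry classes. Xiao, Chen and Ryu (2026) found the joint densities of the complex symmetric and self-dual ensembles, which are not of the form (1.1).

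**General type.** An, Wang and Yan (2005) set up random matrix ensembles on Lie algebras through Weyl-type integration formulae. For (1.1), such formulae leave a noncompact orbital integral to be evaluated. We evaluate it with a theorem of Duflo, Heckman and Vergne (1984). Orthogonal sets of roots appear in the classification (S1), and also in the exit problem for Weyl chambers solved by Doumerc and O'Connell (2005).

The point of (I) and (II) is that one mechanism covers all real forms, including those for which no joint density was available.

## 3. Statistics of the type: an integral representation

In this section $X=\sqrt u\,Y+\tilde Z$, where $\tilde Z$ is independent of $Y$ and has a $K$-invariant density $w$ on $\mathfrak k$. With $g(Z)=w(Z)e^{-|Z|^2/2u}$, the density of $X$ is
$$(2\pi u)^{-\dim\mathfrak p/2}\,e^{-B(X,X)/2u}\,g(X_{\mathfrak k}).$$
For $Z\in\mathfrak k\cap\mathfrak l$ put
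$$g_F(Z)=\int_{\mathfrak k\ominus(\mathfrak k\cap\mathfrak l)}g(Z+Z')\,dZ'.$$
Since $1/u+1/v=1/s$, the ensemble (1.1) has
$$g_F(Z)=(2\pi v)^{-\dim\mathfrak k/2}(2\pi s)^{d/2}e^{-|Z|^2/2s}. \tag{3.1}$$

### 3.1. Counting parabolic subalgebras

Suppose that $\mathfrak q=k\cdot\mathfrak q_F$ contains $X$, and let $X_{\mathfrak q}$ be the $\mathfrak l$-component of $k^{-1}\cdot X$. If a function $f$ on $\mathfrak l$ is invariant under the centraliser of $E$ in $G$, then $f(X_{\mathfrak q})$ does not depend on the choice of $k\in G$.

The following lemma generalises the Schur decomposition argument of Edelman, Kostlan and Shub (1994).

**Lemma 3.1.** *Let $f$ be invariant, and nonnegative or bounded. With $\mathfrak q$ running over the conjugates of $\mathfrak q_F$,*
$$\mathbb E\sum_{\mathfrak q\ni X}f(X_{\mathfrak q})=V_F\,(2\pi u)^{-\dim\mathfrak p/2}\int_{\mathfrak l}f\,|D_F|\,e^{-B(X,X)/2u}\,g_F(X_{\mathfrak k})\,dX. \tag{3.2}$$
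*For the ensemble (1.1), this equals*
$$V_F\,\big(2\pi(u+v)\big)^{-d/2}\ \mathbb E_{\mathfrak l}\big[f\,|D_F|\big], \tag{3.3}$$
*where $\mathbb E_{\mathfrak l}$ refers to the ensemble on $\mathfrak l$ with the same $u$ and $v$.*

**Proof.** Apply the area formula to the map $K\times_{K_F}\mathfrak q_F\to\mathfrak g$, $(k,X)\mapsto k\cdot X$. The preimages of a point are the conjugates of $\mathfrak q_F$ that contain it.

Let $N_j$ be an orthonormal basis of $\mathfrak n$. Then $(N_j+\theta N_j)/\sqrt2$ is an orthonormal basis of $\mathfrak k\ominus(\mathfrak k\cap\mathfrak l)$. Modulo $\mathfrak q_F$, the bracket of such a vector with $X\in\mathfrak q_F$ is $[\theta N_j,X]/\sqrt2$. The operator $\operatorname{ad}X$ on $\mathfrak g/\mathfrak q_F$ has determinant $\pm D_F(X_{\mathfrak l})$. Hence the Jacobian is $2^{-d/2}|D_F(X_{\mathfrak l})|$.

Write $X=X_{\mathfrak l}+N$ with $N\in\mathfrak n$. The value $B(X,X)$ does not depend on $N$. The $\mathfrak k$-part of $N$ is $(N+\theta N)/2$, which has length $|N|/\sqrt2$. Integration over $N$ therefore produces $2^{d/2}g_F$, and (3.2) follows. Substituting (3.1) gives (3.3). ∎

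### 3.2. Joint density of all eigenvalues

Let $\mathfrak h=E\oplus\mathfrak t$ be a Cartan subalgebra, and let $F$ be a facet spanning $E$. Then $\mathfrak t$ is a Cartan subalgebra of $\mathfrak m$. Write the roots of $(\mathfrak m,\mathfrak t)$ as $T\mapsto i\langle\delta,T\rangle$. Each of them is compact or noncompact.

Let $\Pi_c(T)$ be the product of $\langle\delta,T\rangle$ over the positive compact roots. For regular $T$, let $\delta_1,\dots,\delta_\ell$ be the noncompact roots with $\langle\delta_j,T\rangle>0$, so that $2\ell=\dim(\mathfrak m\cap\mathfrak p)$. For an invariant function $\phi$ on $\mathfrak k\cap\mathfrak l$ define
$$\Psi_\phi(T)=\operatorname{sgn}\Pi_c(T)\int_{[0,\infty)^\ell}(\Pi_c\,\phi)\Big(T+\sum_j t_j\delta_j\Big)\,dt .$$

We use the theorem of Duflo, Heckman and Vergne (1984) in the following form. *For invariant $\phi\ge0$, the integral of $\phi(X_{\mathfrak k})$ against the invariant measure on the adjoint orbit of $T$ in $\mathfrak m$ is a positive multiple of $\Psi_\phi(T)$. The multiple does not depend on $\phi$.*

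Let $\Pi$ be the product of the positive roots of $(\mathfrak g,\mathfrak h)$. Let $W_E$ be the group of maps of $E$ induced by its stabiliser in $W$. Let $c_0$ be the constant in Weyl's formula $\int_{\mathfrak k\cap\mathfrak l}\phi=c_0\int_{\mathfrak t}\Pi_c^2\,\phi$.

**Theorem 3.1.** *For every $G$-invariant $f\ge0$,*
$$\mathbb E[f(X);\ X\text{ has type }\mathfrak h]=C\int_E\int_{\mathfrak t}f(H+T)\,|\Pi(H+T)|\,e^{-(|H|^2-|T|^2)/2u}\,\Psi_{g_F}(T)\,dT\,dH, \tag{3.4}$$
*where $C=V_F\,c_0\,(2\pi)^\ell(2\pi u)^{-\dim\mathfrak p/2}/|W_E|$.*

**Proof.** Let $\mathfrak m_{\rm ell}$ be the set of conjugates in $\mathfrak m$ of regular elements of $\mathfrak t$. Weyl's integration formula and the theorem just quoted give, for invariant $f$ and $\phi$,
$$\int_{\mathfrak m_{\rm ell}}f(X)\,\phi(X_{\mathfrak k})\,dX=\int_{\mathfrak t}f(T)\,J(T)\,\Psi_\phi(T)\,dT .$$
Here $J$ is independent of $f$ and $\phi$, and may be taken invariant under the compact Weyl group.

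To find $J$, take $\phi=e^{-|Z|^2/2\varepsilon}$ and $f=f_0\,e^{-B(X,X)/2\varepsilon}$, with $f_0$ continuous and supported near a regular orbit. The integrand on the left is $f_0\,e^{-|X_{\mathfrak p}|^2/2\varepsilon}$. As $\varepsilon\to0$, the left side is therefore asymptotic to $(2\pi\varepsilon)^\ell c_0\int_{\mathfrak t}\Pi_c^2f_0$. On the right,
$$e^{|T|^2/2\varepsilon}\,\Psi_\phi(T)\sim\varepsilon^\ell\,|\Pi_c(T)|\Big/\prod_j\langle\delta_j,T\rangle .$$
Thus $J=c_0(2\pi)^\ell\,|\Pi_c|\prod_j\langle\delta_j,T\rangle$. In particular, $J\,|D_F|=c_0(2\pi)^\ell|\Pi|$ on $\mathfrak h$.

Now apply (3.2) to $f$ times the indicator of $E+\mathfrak m_{\rm ell}$. By (S2), an element of type $\mathfrak h$ contributes exactly $|W_E|$ terms, each equal to $f(X)$. Elements of other types contribute none. This gives (3.4). ∎

**Example 3.1.** In $\mathfrak{gl}(n,\mathbb R)$, each pair $x\pm iy$ of eigenvalues gives one noncompact root of $\mathfrak m$. These roots are mutually orthogonal, and there are no compact roots. For $u=v=1$ the cone integral factorises into multiples of $\operatorname{erfc}(\sqrt2\,|y|)$. Thus (3.4) is the Lehmann–Sommers–Edelman density, and its error function is the one-dimensional case of $\Psi$.

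## 4. Two particular cases

### 4.1. Split algebras

Let $\mathfrak g$ be split and let $F$ be a chamber, so that $\mathfrak l=\mathfrak a$. An element lies in $|W|$ conjugates of $\mathfrak q_F$ if it is of split type, and in none otherwise. Since $D_F$ is homogeneous of degree $d$, formula (3.3) shows that the probability of this type is a constant times $(u/(u+v))^{d/2}$. The constant equals one because (2.1) has total mass one. Hence
$$\mathbb P(X\text{ is of split type})=\rho^{d/2}. \tag{4.1}$$
For GinOE this is Edelman's $2^{-n(n-1)/4}$.

The same number arises from a Brownian motion. The function
$$(\sigma^2+t)^{-d-\dim\mathfrak a/2}\,D_F(H)\,e^{-|H|^2/2(\sigma^2+t)} \tag{4.2}$$
solves the heat equation and vanishes on the walls of the chamber. Its mass in the chamber is proportional to $(\sigma^2+t)^{-d/2}$. So a Brownian motion started from (2.1) stays in its chamber until time $s$ with probability $(\sigma^2/u)^{d/2}=\rho^{d/2}$.

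### 4.2. A non-split algebra

For $\mathfrak{su}(2,1)$ and $F$ a half-line, the algebra $\mathfrak l$ has one noncompact coordinate $H$ and one compact coordinate $T$. Here $d=3$, and $|D_F|$ is proportional to $|H|(H^2+3T^2)$. By (3.3), the noncompact type has probability
$$\frac{u^{1/2}(u+\frac32v)}{(u+v)^{3/2}}=\frac32\rho^{1/2}-\frac12\rho^{3/2}.$$
This is again a survival probability. It is that of a Brownian motion started from (2.1), killed at the origin and run for time $s$; see (6.1).

In higher rank, the types below the top one record what happens after a wall is reached. The next section describes this motion.

## 5. Signed counts and the freezing theorem

### 5.1. Statement of the main result

Let $R\subset\Sigma$ be the set of odd roots. It is invariant under $W$.

**Definition 5.1.** *The **freezing Brownian motion** $(\xi_t,E_t)$ starts from $\xi_0\in\mathfrak a^\circ$ and $E_0=\mathfrak a$. While the current flat is $E$, the point $\xi_t$ performs a standard Brownian motion in $E$. When it first hits $\alpha^\perp$ for some $\alpha\in R\cap E$, the flat is replaced by $E\cap\alpha^\perp$.*

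Every flat visited has the form $S^\perp$, where $S\subset R$ is the set of frozen roots. These roots are mutually orthogonal.

Brownian motion avoids subspaces of codimension two. Each transition therefore occurs, almost surely, at a generic point of the new flat, and the process is well defined. At any fixed time, $\xi_t\in E_t^\circ$ almost surely.

**Theorem 5.1 (Freezing theorem).** *Let $X$ be given by (1.1), and let $\xi_0$ have the law of $\sigma H(Y)$. Then $H(X)$ and $\xi_s$ have the same law. In particular, the type of $X$ is distributed as the $W$-orbit of $E_s$.*

Together with Theorem 3.1, this integrates out all imaginary parts. For every $W$-invariant $\varphi\ge0$ and the ensemble (1.1),
$$C\int_E\int_{\mathfrak t}\varphi(H)\,|\Pi(H+T)|\,e^{-(|H|^2-|T|^2)/2u}\,\Psi_{g_F}(T)\,dT\,dH=\mathbb E[\varphi(\xi_s);\ E_s\in WE].$$
This identity plays, in every type, the role that the Pfaffian integration theorem plays for GinOE.

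We prove Theorem 5.1 by exhibiting a family of observables whose expectations obey the same heat equation on both sides, and which determine the law.

### 5.2. Signed counts

**Definition 5.2.** *For a facet $F$ spanning $E$ and a function $\psi\in C_b^\infty(E)$, the **signed count** is the $W$-invariant function*
$$\Phi_{F,\psi}(x)=\sum_{w\in W/W_F}\operatorname{sgn}D_F(w^{-1}x)\ \psi(\operatorname{pr}_Fw^{-1}x),\qquad x\in\mathfrak a,$$
*with the convention $\operatorname{sgn}0=0$.*

We index the terms by the facets $F'=wF$, and note that $D_F(w^{-1}x)=D_{F'}(x)$. Let $x$ be generic in a flat $E_1$. Then
$$D_{F'}(x)\ne0\iff F'\subset E_1. \tag{5.1}$$
Indeed, $F'\not\subset E_1$ exactly when some root vanishes on $E_1$ and is positive on $F'$.

**Lemma 5.1.** *Let $f=\operatorname{sgn}D_F\cdot(\psi\circ\operatorname{pr}_F)$ on $\mathfrak l$. For almost every $X$,*
$$\Phi_{F,\psi}(H(X))=\sum_{\mathfrak q\ni X}f(X_{\mathfrak q}).$$

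**Proof.** Both sides are $G$-invariant. We may therefore take $X=H+T$ regular in $E_1\oplus\mathfrak t$, with $H\in E_1^\circ$. By (S2) and (5.1), both sums run over the facets $F'=wF\subset E_1$. The arguments of $\psi$ agree because $T\perp\mathfrak a$.

It remains to compare the signs. On the nilradical of $\mathfrak q_{F'}$, the eigenvalues of $\operatorname{ad}H$ are the real parts of those of $\operatorname{ad}X$, and none of them is zero. A conjugate pair of nonreal eigenvalues contributes a positive factor to both determinants. So the two determinants have the same sign. ∎

### 5.3. The heat equation for the ensemble

We now fix $\sigma$ and let $s$ vary. By (1.2), this means
$$u=\sigma^2+s,\qquad v=su/\sigma^2 .$$
Let $P_t$ be the semigroup of standard Brownian motion in $E$.

**Lemma 5.2.** $\ \mathbb E\,\Phi_{F,\psi}(H(X))=\mathbb E\,\Phi_{F,P_s\psi}(\sigma H(Y))$.

**Proof.** By Lemmas 5.1 and 3.1, the left side equals $\int_E\psi\,m_s$, where
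$$m_s(H)=V_F\big(2\pi(u+v)\big)^{-d/2}(2\pi u)^{-\dim E/2}\,e^{-|H|^2/2u}\ \mathbb E_{\mathfrak m}\,D_F(H+X). \tag{5.2}$$
The sign in $\Phi$ has removed the absolute value from $D_F$. Thus $m_s$ is a polynomial times a Gaussian, with coefficients continuous for $s\ge0$.

*Step 1: the initial value.* Let $\mu_0$ be the law (2.1), and let $\mu_0^{\mathfrak l}$ be the same law for $\mathfrak l$. Comparison of the two densities gives
$$\mu_0=V_F\,\frac{|W_F|}{|W|}\,(2\pi\sigma^2)^{-d/2}\,|D_F|\,\mu_0^{\mathfrak l}.$$
By $W$-invariance,
$$\int\Phi_{F,\psi}\,d\mu_0=V_F(2\pi\sigma^2)^{-d/2}\int D_F\,(\psi\circ\operatorname{pr}_F)\,d\mu_0^{\mathfrak l}=\int_E\psi\,m_0 .$$

*Step 2: factorisation.* Let $h_s$ be the heat kernel on $\mathfrak k\cap\mathfrak l$. Insert (3.1) and $v=su/\sigma^2$ into (3.2). The result is
$$m_s(H)=c_1\int_{\mathfrak m}U_u(H+X)\,h_s(X_{\mathfrak k})\,dX,\qquad U_u(X)=u^{-\dim\mathfrak g/2}\,D_F(X)\,e^{-B(X,X)/2u},$$
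where $c_1$ does not depend on $s$.

*Step 3: the equation for $U$.* Let
$$\Box=\Delta_E+\Delta_{\mathfrak m\cap\mathfrak p}-\Delta_{\mathfrak k\cap\mathfrak l}$$
be the Laplacian of $B$ on $\mathfrak l$. Choose a Cartan subalgebra $\mathfrak h$ of $\mathfrak l$, and let $\Pi_{\mathfrak l}$ and $\Pi$ be the products of the positive roots of $\mathfrak l$ and of $\mathfrak g$.

For an invariant polynomial $D$ on $\mathfrak l$, Harish-Chandra (1957) proved that
$$\Pi_{\mathfrak l}\,(\Box D)|_{\mathfrak h}=\Box_{\mathfrak h}(\Pi_{\mathfrak l}\,D|_{\mathfrak h}).$$
For $D=D_F$ we have $\Pi_{\mathfrak l}D_F=\pm\Pi$. Moreover $\Box_{\mathfrak h}\Pi=0$, because $\Pi$ has the least degree among nonzero polynomials that are skew under the complex Weyl group. Hence $\Box D_F=0$.

Since $D_F$ is homogeneous of degree $d$ and $\dim\mathfrak g=\dim\mathfrak l+2d$, we obtain
$$\Box U_u=\Big(\frac{B(X,X)}{u^2}-\frac{\dim\mathfrak g}{u}\Big)U_u=2\,\partial_uU_u .$$

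*Step 4: integration by parts.* As $du/ds=1$,
$$2\,\partial_sm_s=c_1\int_{\mathfrak m}\Big[\big(\Delta_E+\Delta_{\mathfrak m\cap\mathfrak p}-\Delta_{\mathfrak k\cap\mathfrak l}\big)U_u\cdot h_s+U_u\,\Delta_{\mathfrak k\cap\mathfrak l}h_s\Big]\,dX .$$
The product $U_uh_s$ is a polynomial times a decaying Gaussian, so no boundary terms arise. The term with $\Delta_{\mathfrak m\cap\mathfrak p}$ integrates to zero, since $h_s$ is constant in these directions. The two terms with $\Delta_{\mathfrak k\cap\mathfrak l}$ cancel.

Thus $\partial_sm_s=\frac12\Delta_Em_s$. It follows that $\int\psi\,m_s=\int(P_s\psi)\,m_0$, and Step 1 completes the proof. ∎

### 5.4. The heat equation for the freezing motion

**Lemma 5.3.** *Let $E_1=S^\perp$, where $S$ is a set of mutually orthogonal roots, and let $F'\subset E_1$ be a facet. For $x\in E_1^\circ$,*
$$\operatorname{sgn}D_{F'}(x)=\prod_{\alpha\in R\cap E_1,\ \alpha(F')>0}\operatorname{sgn}\alpha(x). \tag{5.3}$$

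**Proof.** The element $\iota=\prod_{\alpha\in S}s_\alpha$ of $W$ acts as $+1$ on $E_1$ and as $-1$ on its orthogonal complement. It pairs each root $\alpha\notin E_1$ with a different root $\iota\alpha$. The two have the same multiplicity and the same restriction to $E_1$, so they contribute a square to $D_{F'}(x)$.

The remaining roots lie in $E_1$. For indivisible $\alpha$, the roots $\alpha$ and $2\alpha$ together contribute a positive multiple of $\alpha(x)^{m_\alpha+m_{2\alpha}}$. ∎

**Lemma 5.4.** $\ \mathbb E\,\Phi_{F,\psi}(\xi_s)=\mathbb E\,\Phi_{F,P_s\psi}(\xi_0)$.

**Proof.** Let $\epsilon_{F'}(t)$ be the right side of (5.3) for $E_1=E_t$ and $x=\xi_t$. Put
$$M_t=\sum_{F'=wF\subset E_t}\epsilon_{F'}(t)\,(P_{s-t}\psi)(\operatorname{pr}_Fw^{-1}\xi_t).$$
By (5.1) and (5.3), $M_t=\Phi_{F,P_{s-t}\psi}(\xi_t)$ whenever $\xi_t\in E_t^\circ$. This holds almost surely for $t=0$ and $t=s$. It therefore suffices to show that $M$ is a martingale.

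Between transitions the signs $\epsilon_{F'}$ are constant. Also $\operatorname{pr}_Fw^{-1}\xi_t$ is a standard Brownian motion in $E$, because $wE\subset E_t$. So each term is a bounded martingale between transitions. There are at most $\dim\mathfrak a$ transitions, and we only need to show that $M$ is continuous at each of them.

Suppose the flat changes from $E_1$ to $E_2=E_1\cap\alpha^\perp$ at the point $x_0\in E_2^\circ$. We distinguish two kinds of terms.

(a) *Terms with $F'\subset E_2$.* By (5.1), $D_{F'}(x_0)\ne0$, so $\operatorname{sgn}D_{F'}$ is constant near $x_0$. By (5.3), applied to both flats, the sign $\epsilon_{F'}$ does not jump. These terms persist after the transition.

(b) *Terms with $F'\subset E_1$ and $F'\not\subset E_2$.* The reflection $s_\alpha$ preserves $E_1$ and pairs these terms without fixed points. The arguments of $P_{s-t}\psi$ in two paired terms agree at $x_0$, because $s_\alpha x_0=x_0$.

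The only roots in $R\cap E_1$ that vanish at $x_0$ are $\pm\alpha$, and exactly one of them is positive on $F'$. By (5.3), for generic $x\in E_1$ near $x_0$,
$$\operatorname{sgn}D_{s_\alpha F'}(x)=\operatorname{sgn}D_{F'}(s_\alpha x)=-\operatorname{sgn}D_{F'}(x).$$
So the paired terms cancel at the transition.

Hence $M$ is continuous, and the lemma follows. ∎

### 5.5. Proof of the freezing theorem

**Lemma 5.5.** *Let $\nu$ be a finite $W$-invariant signed measure on $\mathfrak a$. If $\int\Phi_{F,\psi}\,d\nu=0$ for all $F$ and $\psi$, then $\nu=0$.*

**Proof.** Suppose that $\nu\neq0$. Choose a flat $E$ of maximal dimension such that $\nu|_{E^\circ}\ne0$, and a facet $F$ spanning $E$. By invariance,
$$0=\int\Phi_{F,\psi}\,d\nu=\frac{|W|}{|W_F|}\int\operatorname{sgn}D_F\cdot(\psi\circ\operatorname{pr}_F)\,d\nu .$$
By (5.1), only the sets $E_1^\circ$ with $E_1\supset E$ contribute. By maximality, only $E^\circ$ does.

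Therefore $\int_{E^\circ}\psi\operatorname{sgn}D_F\,d\nu=0$ for all $\psi$. As $D_F\neq0$ on $E^\circ$, we get $\nu|_{E^\circ}=0$, a contradiction. ∎

The laws of $H(X)$ and $\xi_s$ are both $W$-invariant. By Lemmas 5.2 and 5.4, they give the same expectation to every signed count. By Lemma 5.5 they coincide. The statement about types follows from (S1), since $\xi_s\in E_s^\circ$. This proves Theorem 5.1. ∎

## 6. Law of the type: exact solutions and generating functions

By scaling, we may take $\sigma=1$ and $s=v/u$. The types for all degrees of non-Hermiticity are then read from a single path, along which the flat only shrinks.

**Corollary 6.1.** *For every flat $E$, the probability that $H(X)$ lies in a $W$-conjugate of $E$ is a nondecreasing function of $v/u$. In particular, so is the probability that the whole spectrum is imaginary.*

### 6.1. Rank one and split $G_2$

Let $\mathfrak g$ be simple of real rank one. Then $m_\alpha+m_{2\alpha}=\dim\mathfrak p-1$. If $\dim\mathfrak p$ is odd, there is a single type.

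If $\dim\mathfrak p$ is even, the motion freezes at the origin. Its starting distance is $\sigma\chi_{\dim\mathfrak p}$. By the reflection principle, it survives with the probability that $\sqrt s\,\chi_1<\sigma\chi_{\dim\mathfrak p}$, the two variables being independent. Hence
$$\mathbb P(\text{noncompact type})=I_\rho\big(\tfrac12,\tfrac12\dim\mathfrak p\big), \tag{6.1}$$
where $I$ is the regularised incomplete beta function. For $\dim\mathfrak p=4$ this agrees with Section 4.2. For $F_{4(-20)}$ it gives $I_\rho(\frac12,8)$.

For split $G_2$, a chamber is a wedge of angle $\pi/6$. In polar coordinates $(\varrho,\vartheta)$, the polynomial $D_F$ is proportional to $\varrho^6\sin6\vartheta$. Put $y=(\sigma^2+t)/u\in[\rho,1]$.

By (4.2), the motion is still in the wedge at time $t$ with probability $(\rho/y)^3$. The normal derivative of (4.2) is the same on both walls. It shows that, given exit at time $t$, the distance from the origin is distributed as $\sqrt{uy}\,\chi_6$.

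Each wall is spanned by a root, so the motion along it freezes at the origin. The remaining time is $u(1-y)$. The motion survives this time with probability
$$I_y(\tfrac12,3)=\tfrac18\big(15y^{1/2}-10y^{3/2}+3y^{5/2}\big).$$
Each mixed type therefore has probability
$$\frac12\int_\rho^13\rho^3y^{-4}\,I_y(\tfrac12,3)\,dy=\frac98\omega-\frac54\omega^3+\frac98\omega^5-\omega^6 .$$
Together with (4.1), this gives Table 1.

### 6.2. Classes AIII, CII and DIII

In these classes the odd roots point along the coordinate axes. The coordinates are thus independent Brownian motions absorbed at zero. With $x_i$ distributed according to (2.2),
$$\mathbb E\,z^N=\mathbb E\prod_{i=1}^rf_z(x_i),\qquad f_z(x)=1+(z-1)\operatorname{erfc}\big(x\sqrt{u/2v}\big). \tag{6.2}$$
The same formula holds for $E_{6(-14)}$ with $(r,\beta,b)=(2,6,9)$, and for $E_{7(-25)}$ with $(r,\beta,b)=(3,8,1)$.

Put $\mathcal M_j(z)=\int_0^\infty x^{2j+b}e^{-x^2/2}f_z(x)\,dx$. The formulae of Andréief and of de Bruijn (1955) give $\mathbb E\,z^N=\mathcal G(z)/\mathcal G(1)$, where
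$$\mathcal G(z)=\det\big[\mathcal M_{j+k}(z)\big]_{j,k=0}^{r-1}\quad(\beta=2),\qquad \mathcal G(z)=\operatorname{pf}\big[(k-j)\mathcal M_{j+k-1}(z)\big]_{j,k=0}^{2r-1}\quad(\beta=4). \tag{6.3}$$
The diagonal entries of the Pfaffian are understood to be zero.

### 6.3. Classes BDI and CI

Here the moduli of the coordinates form a particle system on the half-line.

- A *single* particle is a standard Brownian motion. At zero it is absorbed if $b$ is odd, and reflected if $b$ is even.
- Two singles that meet become a *pair*.
- A pair moves with variance $t/2$, ignores all other particles, and is absorbed at zero.

At time $s$, a surviving single represents two real eigenvalues $\pm x$. A surviving pair represents a complex quadruple. The number of absorbed particles is $N$. Let $L$ be the number of surviving singles.

Let $a_t(x)$, $c_t(x)$ and $A_t(x,x')$ be the expectation of $y^Lz^N$ after time $t$, for the system started from one single, from one pair, and from two singles $x<x'$, respectively. Extend $A_t$ antisymmetrically, and put $\phi_j(x)=x^{2j+b}e^{-x^2/2}$.

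**Theorem 6.1.** *For even $r$, $\ \mathbb E\,y^Lz^N=\mathcal G(y,z)/\mathcal G(1,1)$, where*
$$\mathcal G(y,z)=\operatorname{pf}\Big[\int_0^\infty\!\!\int_0^\infty\phi_j(x)\,\phi_k(x')\,A_{v/u}(x,x')\,dx\,dx'\Big]_{j,k=0}^{r-1}. \tag{6.4}$$
*For odd $r$, the matrix is bordered by the row $\int_0^\infty\phi_k\,a_{v/u}$.*

**Proof.** Consider the process
$$z^{N_t}\prod_{\rm pairs}c_{s-t}\cdot\operatorname{pf}\big[A_{s-t}(x_i,x_j)\big].$$
The Pfaffian is taken over the singles in increasing order. If their number is odd, it is bordered by a first row $a_{s-t}(x_i)$. Between events, each term of the expansion is a product of independent bounded martingales. We check continuity at the three kinds of events.

When two neighbouring singles meet at $x$, their rows agree except for their common entry, which tends to $c_{s-t}(x)$. The Pfaffian becomes $c_{s-t}(x)$ times the Pfaffian of the other singles.

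When the lowest single is absorbed, we have $A(0,x')=z\,a(x')$ and $a(0)=z$. The Pfaffian again becomes $z$ times that of the other singles.

When a pair is absorbed, we have $c(0)=z^2$.

So the process is a martingale, with final value $y^Lz^N$. Given the starting points, the expected weight is therefore $\operatorname{pf}[A_s(x_i,x_j)]$, bordered if $r$ is odd. On ordered configurations, (2.2) is proportional to $\det[\phi_j(x_i)]$. De Bruijn's formula now gives (6.4). ∎

Thus the problem in rank $r$ reduces to a problem with two particles.

## 7. Asymptotic analysis of the number of imaginary eigenvalues

We keep $\sigma=1$ and $s=v/u$, and write $\varrho_r=2\sqrt r/(\pi\sqrt\beta)$. The following estimate is proved in Appendix A.

**Lemma 7.1.** *Fix $\beta\ge1$ and $b\ge0$. Let $\varphi$, $\varphi'$ and $\varphi''$ be $O(e^{-x})$ on $[0,\infty)$. Under (2.2),*
$$\Big\|\sum_i\varphi(x_i)-\varrho_r\int_0^\infty\varphi\Big\|_{L^2}=O(1)\qquad\text{as }r\to\infty .$$

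We also use the integrals
$$\int_0^\infty\operatorname{erfc}=\frac1{\sqrt\pi},\qquad\int_0^\infty\operatorname{erfc}\,(1-\operatorname{erfc})=\frac{\sqrt2-1}{\sqrt\pi}. \tag{7.1}$$

### 7.1. The cases $\beta=2$ and $\beta=4$

Given the $x_i$, the number $N$ is a sum of independent Bernoulli variables with means $f(x_i)=\operatorname{erfc}(x_i/\sqrt{2s})$. By Lemma 7.1 and (7.1), its conditional mean is
$$\varrho_r\sqrt{2s/\pi}+O_{L^2}(1)=\mu+O_{L^2}(1),$$
and its conditional variance is $(\sqrt2-1)\mu+O_{L^2}(1)$. Lindeberg's theorem, applied conditionally, gives (1.4).

### 7.2. The case $\beta=1$

The particles now interact. However, almost all of them form pairs very quickly, as the next lemma shows.

**Lemma 7.2.** *For any initial configuration, the mean density of singles at time $t$ is at most $Ct^{-1/2}$ on $(0,\infty)$, with $C$ an absolute constant.*

**Proof.** The singles can be realised as the clusters of odd size in a coalescing system. It suffices to bound the density of all clusters.

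Fix $y>0$. Let $p(x)$ be the one-particle transition density from $x$ to $y$ in time $t$, and let $Q(x)$ be the probability of ending below $y$. Order the starting points as $x_1<\dots<x_r$.

The lowest member of a cluster is either particle $1$, or a particle $i+1$ that has not met particle $i$. By the formula of Karlin and McGregor (1959), the latter event contributes the density
$$Q(x_i)\,p(x_{i+1})-p(x_i)\,Q(x_{i+1})\le|p(x_{i+1})-p(x_i)|+\|p\|_\infty\,|Q(x_i)-Q(x_{i+1})| .$$
The function $Q$ is monotone, and both the supremum and the total variation of $p$ are $O(t^{-1/2})$. Summation over $i$ completes the proof. ∎

Let $f(t,x)=\operatorname{erfc}(x/\sqrt{s-t})$, with $f(s,x)=0$ for $x>0$. This is the probability that a pair located at $x$ at time $t$ is absorbed by time $s$. Let $\tau_i$ be the time at which particle $i$ is paired or absorbed, or $\tau_i=s$ if it survives as a single. Put $f_i=f(\tau_i,x_i(\tau_i))$.

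Given the paths of the singles, the pairs are absorbed independently. Hence $N$ is a constant plus twice a sum of independent Bernoulli variables. Its conditional mean is $\sum_if_i$, and its conditional variance is $2\sum_if_i(1-f_i)$.

Let $\varphi$ be either $f$ or $f(1-f)$, and apply Itô's formula to $\sum_i\varphi(t\wedge\tau_i,x_i(t\wedge\tau_i))$. We have
$$|\partial_t\varphi|+|\partial_x^2\varphi|+|\partial_x\varphi|^2\le\frac{C}{s-t}\,e^{-cx^2/(s-t)} .$$
By Lemma 7.2, the expected total drift and the expected quadratic variation are both at most
$$C\int_0^st^{-1/2}(s-t)^{-1/2}\,dt=O(1).$$
In the reflecting case there is also a local time term. It obeys the same bound, because $|\partial_x\varphi(t,0)|\le C(s-t)^{-1/2}$ and, by Lemma 7.2, the total local time accumulates at mean rate $O(t^{-1/2})$.

Therefore
$$\mathbb E\Big|\sum_i\varphi(\tau_i,x_i(\tau_i))-\sum_i\varphi(0,x_i(0))\Big|=O(1).$$
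By Lemma 7.1 and (7.1), the conditional mean of $N$ is $\varrho_r\sqrt{s/\pi}+O_{L^1}(1)=\mu+O_{L^1}(1)$. Its conditional variance is $2(\sqrt2-1)\mu+O_{L^1}(1)$. Lindeberg's theorem again gives (1.4). This completes the proof of (V). ∎

## 8. Conclusions and open problems

In every real reductive Lie algebra, the type and the real parts of the spectrum of a Gaussian element are obtained from the Hermitean ensemble by one Brownian motion. The algebra enters the dynamics only through the parities of its root multiplicities. The following questions are not settled here.

**(I) Real Eigenvalues for $\beta=1$.** Theorem 6.1 gives the exact joint law of $L$ and $N$, but we have determined the large-$r$ behaviour of $N$ only. An analysis of (6.4) should give the corresponding results for $L$.

**(II) A Matrix Process.** Theorem 5.1 is an identity in law at one time. Is there a natural diffusion in $\mathfrak g$ whose real parts follow $\xi_t$ path by path?

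**(III) Closed Forms.** For split $G_2$, the probabilities at $u=v$ lie in $\mathbb Q(\sqrt2)$, as Edelman (1997) proved for GinOE. Is this so for every split algebra? We have not evaluated the probabilities of the non-split types in split $F_4$, $E_6$, $E_7$ and $E_8$.

**(IV) Symmetric Pairs.** Several non-Hermitean symmetry classes are tangent spaces of pseudo-Riemannian symmetric spaces rather than Lie algebras. Lemma 3.1 does not apply to them, and we do not know what replaces the freezing rule.

## Appendix A. Proof of Lemma 7.1

We use a loop equation, in the manner of Johansson (1998). Let $r$ be large, and let $z$ satisfy $|\operatorname{Re}z|\le r^{1/4}$ and $0<\eta=\operatorname{Im}z\le1$. Put
$$S=\sum_i\Big(\frac1{z-x_i}+\frac1{z+x_i}\Big),\qquad Q=\sum_{i,\pm}\frac1{|z\pm x_i|^2}=\frac{|\operatorname{Im}S|}{\eta},\qquad h(x)=\frac{2x}{z^2-x^2}.$$

*A1. The loop equation.* Integrate by parts in (2.2) along the vector field $(h(x_i))_i$. There is no boundary term, because $h(0)=0$. For a smooth test function $\mathcal F$,
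$$\mathbb E\big[(\mathcal P+\mathcal E)\,\mathcal F\big]=-\mathbb E\sum_ih(x_i)\,\partial_i\mathcal F ,$$
where
$$\mathcal P=\frac\beta2S^2-zS+2r,\qquad\mathcal E=\sum_i\Big[h'(x_i)+\frac{b\,h(x_i)}{x_i}-\frac\beta2\Big(\frac{2z}{z^2-x_i^2}\Big)^2\Big].$$
We have $|\mathcal E|\le CQ$, $\ |h|\le2/\eta$ and $\sum_i|\partial_iS|\le Q$. The choice $\mathcal F=\overline{\mathcal P}$ therefore gives
$$\mathbb E|\mathcal P|^2\le C\,\mathbb E\big[Q\,|\mathcal P|\big]+C\eta^{-1}\,\mathbb E\big[Q\,|\beta S-z|\big]. \tag{A.1}$$

*A2. Stability.* Factorise $\mathcal P=\frac\beta2(S-m)(S-\tilde m)$. Here $m=(z-\sqrt{z^2-4\beta r})/\beta$ is the Stieltjes transform of the measure
$$\nu_0(dx)=\frac{\sqrt{4\beta r-x^2}}{\pi\beta}\,dx .$$
Both roots are $O(\sqrt r)$. Moreover $\operatorname{Im}\tilde m\ge c\sqrt r$, whereas $\operatorname{Im}S<0$.

With $\Delta=|S-m|$ and $\Lambda=\sqrt r+\Delta$, it follows that
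$$|\mathcal P|\asymp\Delta\Lambda,\qquad Q\le C\Lambda/\eta,\qquad|\beta S-z|\le C\Lambda .$$
Inequality (A.1) and the Cauchy–Schwarz inequality yield $\mathbb E[\Delta^2\Lambda^2]\le C\eta^{-2}\,\mathbb E\Lambda^2$. Since $\Delta^2$ and $\Lambda^2$ are increasing functions of $\Delta$, they are positively correlated. Hence
$$\|S-m\|_{L^2}\le C/\eta. \tag{A.2}$$

*A3. Linear statistics.* Let $\nu=\sum_i(\delta_{x_i}+\delta_{-x_i})$, and let $f$ be a smooth function supported in $[-r^{1/4},r^{1/4}]$. Apply the Helffer–Sjöstrand formula with the extension $(f+i\eta f')\chi(\eta)$, where $\chi$ is a cutoff supported in $[-1,1]$ and equal to one near zero. The factor $\eta$ in front of $f''$ cancels the factor $1/\eta$ in (A.2), and we obtain
$$\Big\|\int f\,d(\nu-\nu_0)\Big\|_{L^2}\le C\big(\|f\|_1+\|f'\|_1+\|f''\|_1\big).$$
By mollification, this bound extends to functions whose derivative has bounded variation.

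Take for $f$ the function $\varphi(|x|)$, cut off smoothly between $r^{1/4}/2$ and $r^{1/4}$. The cutoff causes an error $O(re^{-r^{1/4}/2})$. Finally, the density of $\nu_0$ is $\varrho_r(1+O(x^2/r))$, so that
$$\int f\,d\nu_0=2\varrho_r\int_0^\infty\varphi+O(r^{-1/2}).$$
This proves Lemma 7.1. ∎
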